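\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem{Thm}[Lem]{Theorem}
\newtheorem{Cor}[Lem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{Def}[Lem]{Definition}
\newtheorem{Rem}[Lem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\I}{\mathcal I}
\newcommand{\C}{\mathcal C}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\dig}{dig}
\DeclareMathOperator{\med}{med}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{On consistent digital segments in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We construct, in every dimension $d$, a consistent system of digital segments in $\Z^d$ in which the rays issuing from each fixed point have logarithmic error. We then show that for $d\ge4$ a wide class of constructions based on total orders cannot give a bound that is uniform in the point, not even one of order $N/(\log N)^{1+\epsilon}$.
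\end{abstract}

\section{Introduction}

\subsection{History}
Two Euclidean segments meet in a connected set, every part of a segment is a segment, and every segment can be prolonged. These properties are lost if each segment is rounded to the grid $\Z^d$ on its own. A consistent system of digital segments, or CDS, is a choice of a grid path between any two lattice points that retains them. The error of a digital segment is its Hausdorff distance from the Euclidean segment with the same endpoints, and the problem is to make it small.

The planar case is well understood. Luby \cite{L} constructed a system in which segments of length $N$ have error $O(\log N)$, and H\aa stad proved that this is optimal (see \cite{L}). Chun, Korman, N\"ollenburg and Tokuyama \cite{CKNT} found these bounds again for rays, that is, for the segments issuing from one point, and Christ, P\'alv\"olgyi and Stojakovi\'c \cite{CPS} did so for all segments. In \cite{CPS} a total order on the diagonals of the grid decides where a path goes up and where it goes right.

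Much less is available in higher dimensions. The rays of \cite{CKNT} exist in every $\Z^d$ and have error $O(\log N)$. Chiu, Korman, Suderland and Tokuyama \cite{CKST} proved a lower bound of order $(\log N)^{1/(d-1)}$. The difficulty is to make the rays from different points agree. Chiu and Korman \cite{CK} extended the construction of \cite{CPS} to $\Z^d$. Their method gives consistent rays from arbitrarily many points, but whenever it gives a full CDS the error is linear; see also the account in \cite[Section 1]{CKST}.

This leaves two questions. Can one CDS contain a good system of rays at every point? And is the failure found in \cite{CK} peculiar to one way of using total orders? We answer the first question in every dimension and the second for $d\geq4$.

\subsection{Main results}
Our first result is a construction.

\begin{thmA}
For every $d$ there is a CDS in $\Z^d$ in which the segment joining two distinct points $p$ and $q$ has error at most
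\[
4\log_2|q-p|+5+\delta(p,q),
\]
where $\delta(p,q)$ is the $\ell^\infty$-distance from the origin to the line through $p$ and $q$. In particular, for every $p$, the rays of length $N$ issuing from $p$ have error at most $4\log_2N+5+\|p\|_\infty$.
\end{thmA}

The segment is routed through the coordinatewise median of $0$, $p$ and $q$. On each of its two halves the distance from the origin is monotone, so one total order on the values of this distance serves all orthants.

One would like to remove the term $\delta(p,q)$. We show that this requires a different kind of construction. Roughly, a CDS \emph{follows an order rule} if the segments that are nearly parallel to the first axis take their transversal steps on hypersurfaces, which are switched on according to total orders. The hypersurfaces may be curved and may cross each other. They and their orders may be chosen separately for each coordinate and each orthant, and the steps may be displaced by a bounded amount. Nothing is required of the other segments. The precise condition is Definition~\ref{def:rule}. It covers the constructions of \cite{CPS} and \cite{CK} with one order for each orthant. Let $E(N)$ be the supremum of the errors of the segments of length at most $N$.

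\begin{thmB}
If $d\ge4$ and a CDS in $\Z^d$ follows an order rule, then
\[
\sum_{k\geq0}2^{-k}E(2^k)=\infty .
\]
In particular, there is no $\epsilon>0$ such that $E(N)=O(N/(\log N)^{1+\epsilon})$.
\end{thmB}

The proof compares two counts of the rays issuing from a distant point. There is one ray through each lattice point of a cross-section. There is also, up to a small error, one ray for each value of $d-1$ quantities that an order rule conserves. Hence a certain Jacobian determinant equals $1$ (Proposition~\ref{prop:flux}). We obtain one such identity in each orthant, and for $d\ge4$ they are incompatible.

We do not settle whether some CDS in $\Z^d$, with $d\geq3$, has $E(N)=o(N)$. The bound of Theorem A is not uniform, and Theorem B concerns order rules only.

\subsection{Notation and terminology}
We write $|y|$ for the $\ell^1$-norm and $e_i$ for the unit vectors. Hausdorff distances are taken in the $\ell^\infty$-norm. As in \cite{CKST}, a \emph{CDS} in $\Z^d$ assigns to all $p,q\in\Z^d$ a set $\dig(p,q)\subset\Z^d$ subject to the following axioms.
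\begin{enumerate}
\item[(S1)] $\dig(p,q)$ is a path from $p$ to $q$ with steps $\pm e_i$.
\item[(S2)] $\dig(p,q)=\dig(q,p)$.
\item[(S3)] If $y\in\dig(p,q)$, then $\dig(p,y)\subset\dig(p,q)$.
\item[(S4)] There is a point $y$ with $\dig(p,q)\subsetneq\dig(p,y)$.
\item[(S5)] If $p_i=q_i$, then $y_i=p_i$ for all $y\in\dig(p,q)$.
\end{enumerate}
By (S2), (S3) and (S5), every coordinate is monotone along a segment. Thus $\dig(p,q)$ has \emph{length} $|q-p|$. Its \emph{direction} is $(q-p)/|q-p|$. By (S3) and (S4), a segment can always be prolonged by one step.

A subset $J$ of a totally ordered set is \emph{initial} if it contains all predecessors of its elements. Of any two initial sets, one contains the other.

From Section~\ref{sec:rules} on we put $d=n+1$, number the coordinates $x_0,\dots,x_n$, and write $y=(y_0,y')$. A \emph{type} is a pair $\tau=(i,\epsilon)$ with $1\le i\le n$ and $\epsilon=\pm1$. We set $e_\tau:=\epsilon e_i$, $x_\tau:=\epsilon x_i$ and $-\tau:=(i,-\epsilon)$. The types of a sign vector $\sigma\in\{\pm1\}^n$ are the pairs $(i,\sigma_i)$.

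\section{Segments through medians}
\label{sec:median}

For an integer $t=\sum_j b_j2^j\ge0$, with $b_j\in\{0,1\}$, let $\theta(t):=\sum_jb_j2^{-j-1}$. This is the van der Corput sequence.

\begin{Lem}
\label{lem:vdc}
Let $S$ be a set of at most $N$ consecutive nonnegative integers and let $V\subset[0,1)$ be an interval of length $v$. Then the number of $t\in S$ with $\theta(t)\in V$ differs from $v\cdot\#S$ by at most $2\log_2N+2$.
\end{Lem}
\begin{proof}
The set $S$ is a disjoint union of at most $2\log_2N+2$ blocks of the form $[a2^k,(a+1)2^k)$. The map $\theta$ sends such a block to $2^k$ points spaced by $2^{-k}$. So each block contributes an error of at most $1$.
\end{proof}

Write $m\preceq q$ if $m_i$ lies between $0$ and $q_i$ for every $i$. For such a pair we define a path $\Gamma(m,q)$ by the sorting rule of \cite{CPS} and \cite{CK}. Put $a_i:=|q_i-m_i|$. List the integers $t$ with $|m|\le t<|q|$ by increasing $\theta(t)$. Give the label $1$ to the first $a_1$ of them, the label $2$ to the next $a_2$, and so on. The path starts at $m$. From its vertex of norm $t$ it moves by $\sgn(q_i)e_i$, where $i$ is the label of $t$. Each step raises the norm by one, and the path ends at $q$.

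Thus a path along which the norm increases is of the form $\Gamma(m,q)$ exactly when its labels are nondecreasing as a function of $\theta$. In particular, every subpath of $\Gamma(m,q)$ is again of this form.

\begin{Lem}
\label{lem:Gamma}
If $m\preceq q$ and $N:=|q-m|\geq1$, then the Hausdorff distance between $\Gamma(m,q)$ and $[m,q]$ is at most $4\log_2N+5$.
\end{Lem}
\begin{proof}
Put $\Delta:=2\log_2N+2$. The integers labelled $i$ are those whose image under $\theta$ lies in an interval, say of length $v_i$. By Lemma~\ref{lem:vdc}, the number of labels $i$ among the first $s$ steps is within $\Delta$ of $sv_i$. For $s=N$ this gives $|a_i-Nv_i|\le\Delta$. Hence the $s$-th vertex is within $2\Delta$ of $m+\frac sN(q-m)$ in each coordinate. Every point of $[m,q]$ is within $1$ of one of these points.
\end{proof}

The median of three real numbers is the only number that lies between each two of them. We write $\med$ for the median taken in each coordinate, and we define
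\begin{equation}
\label{eq:dig}
\dig(p,q):=\Gamma(m,p)\cup\Gamma(m,q),\qquad m:=\med(0,p,q).
\end{equation}

\begin{Thm}
\label{thm:A}
The segments \eqref{eq:dig} form a CDS that satisfies the bound of Theorem A.
\end{Thm}
\begin{proof}
We have $m\preceq p$ and $m\preceq q$, and $m_i$ lies between $p_i$ and $q_i$. So \eqref{eq:dig} is a path along which all coordinates are monotone. This gives (S1) and (S5), and (S2) is clear.

If $y\in\Gamma(m,p)$, then $y\preceq p$, so $\med(0,p,y)=y$ and $\dig(p,y)=\Gamma(y,p)$. If $y\in\Gamma(m,q)$, then $y_i$ lies between $m_i$ and $q_i$. Hence $m_i$ lies between each two of $0,p_i,y_i$, and $\dig(p,y)=\Gamma(m,p)\cup\Gamma(m,y)$. In both cases (S3) follows.

For (S4) we may assume $p\neq q$. When an integer is inserted in a nonempty list sorted by $\theta$, we can give it the label of one of its neighbours, and the labels remain nondecreasing. We use this in two cases.

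\smallskip
\textbf{Case 1}. Suppose that $q\ne m$. Insert $|q|$ in the list of $\Gamma(m,q)$ and let $i$ be its label. Then $q_i\neq m_i$. For $y:=q+\sgn(q_i)e_i$ we have $\med(0,p,y)=m$, and $\Gamma(m,y)$ prolongs $\Gamma(m,q)$.

\smallskip
\textbf{Case 2}. Suppose that $q=m$, so that $\dig(p,q)=\Gamma(q,p)$. If $q_i=0\neq p_i$ for some $i$, put $y:=q-\sgn(p_i)e_i$. Then $\med(0,p,y)=q$, and $\dig(p,y)$ prolongs $\dig(p,q)$. If there is no such $i$, then $q\ne0$. Insert $|q|-1$ in the list of $\Gamma(q,p)$ and let $i$ be its label. Then $p_i\neq q_i$, hence $q_i\ne0$. For $y:=q-\sgn(p_i)e_i$ we have $y\preceq p$, and $\dig(p,y)=\Gamma(y,p)$ prolongs $\dig(p,q)$.

\smallskip
Finally, choose $z$ on the line through $p$ and $q$ with $\|z\|_\infty=\delta(p,q)$. The point $z^*:=\med(z,p,q)$ is the middle one of three collinear points, so it lies in $[p,q]$. The median is $1$-Lipschitz in each argument, so $\|m-z^*\|_\infty\le\delta(p,q)$. Therefore $[p,m]\cup[m,q]$ is at Hausdorff distance at most $\delta(p,q)$ from $[p,q]$. Lemma~\ref{lem:Gamma} now gives the bound.
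\end{proof}

\begin{Rem}
For $p=Ne_1$ and $q=Ne_2$ the segment \eqref{eq:dig} passes through the origin. So the term $\delta(p,q)$ cannot be omitted for this system.
\end{Rem}

\section{Order rules}
\label{sec:rules}

Fix $K\ge2$. A \emph{sheet} is the graph $x_0=h(x')$ of a $K$-Lipschitz function $h\colon\R^n\to\R$. Put $f_h(y):=y_0-h(y')$. The sheet is \emph{within $B$ of $y$} if $|f_h(y)|\le B$. It \emph{separates} two points if $f_h$ is positive at exactly one of them. A \emph{family} is a totally ordered set of sheets such that each unit segment parallel to $e_0$ meets at most $K$ of them. The \emph{counting function} of a subset $J$ of a family is
\[
N_J(y):=\sum_{h\in J}\big(\mathbf 1_{f_h(y)>0}-\mathbf 1_{f_h(0)>0}\big).
\]
A sheet that separates $y$ and $z$ is within $K|y-z|$ of $y$. Hence the sum is finite, and
\begin{equation}
\label{eq:lip}
|N_J(y)-N_J(z)|\le C(1+|y-z|),
\end{equation}
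where $C$, here and below, denotes a constant that depends only on $n$ and $K$.

Let $\sigma\in\{\pm1\}^n$. We call $\dig(p,q)$ a \emph{$\sigma$-segment} if $|q'-p'|\le(q_0-p_0)/K$ and $\sigma_i(q_i-p_i)\ge0$ for all $i\geq1$. A \emph{counter} of $\sigma$ is a sum of distinct forms $x_\tau$, where the $\tau$ are types of $\sigma$. We say that the counter \emph{contains} these types.

\begin{Def}
\label{def:rule}
A CDS \emph{follows an order rule} if, for some $K$, one can choose for each $\sigma$ counters $\kappa_1,\dots,\kappa_n$ forming a basis of the dual of $\Z^n$, and a family of sheets for each of these counters, with the following property. For every $\sigma$-segment and every $j$ there are an initial set $J$ of the family of $\kappa_j$ and an integer $c$ such that
\begin{enumerate}[(i)]
\item $|\kappa_j(y)-N_J(y)-c|\le K$ at every vertex $y$ of the segment;
\item $\kappa_j(y)-N_J(y)=c$ at every vertex $y$ with no sheet of $J$ within $K$.
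\end{enumerate}
\end{Def}

\begin{Rem}
Suppose that in each orthant the segments are given by the sorting rule, applied to a total order on the values of $x_0+\sum\sigma_ix_i$. This is an order rule. The sheets are the hyperplanes $x_0+\sum\sigma_ix_i\in\Z+\frac12$. The counters are the initial sums of the coordinates that are labelled before $x_0$, with the given order, and the final sums of those labelled after $x_0$, with the opposite order.
\end{Rem}

For the rest of the paper we fix a CDS that follows an order rule, and we assume that
\begin{equation}
\label{eq:dini}
\sum_k2^{-k}E(2^k)<\infty .
\end{equation}
By the counters of $\sigma$ we now mean the chosen ones. Put $\|y\|_\sigma:=\sum_j|\kappa_j(y)|$, which is a norm on the variable $y'$. Definition~\ref{def:rule} remains valid when $K$ is enlarged. So we may assume that $|y'|\le K\|y\|_\sigma$ and that all sheets are also $K$-Lipschitz for each of these norms.

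\begin{Lem}
\label{lem:direction}
There is a function $\omega$ with $\omega(T)\to0$ as $T\to\infty$, such that the direction of a segment and that of any subsegment of length at least $T$ differ by at most $\omega(T)$.
\end{Lem}
\begin{proof}
Let $\dig(p,q)$ have length $L$ and direction $u$, and let $y$ be its $t$-th vertex. There is $s\in[0,L]$ with $|y-p-su|\le dE(L)$. Since $|y-p|=t$, we get $|t-s|\le dE(L)$, and so $|y-p-tu|\le2dE(L)$. Thus a subsegment of length at least $L/2$ has direction within $8dE(L)/L$ of $u$.

We join a given subsegment to the whole segment by a chain of subsegments whose lengths double at each step, except that the last one may grow less. At most two of these lengths lie in any interval $(2^{k-1},2^k]$. So we may take $\omega(T):=32d\sum_{2^k\ge T}2^{-k}E(2^k)$.
\end{proof}

Call a vector $w=(1,w')$ \emph{flat} if $|w'|\le1/(2K)$. For flat $w$ the function $t\mapsto f_h(y+tw)$ increases with speed between $1/2$ and $3/2$. Hence
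\[
N_J[y,w,T]:=N_J(y+Tw)-N_J(y)
\]
is the number of sheets of $J$ that separate $y$ and $y+Tw$, and it is monotone in $J$. Moreover $N_J[y,e_0,T]\le N_J[y,w,2T]$.

By a \emph{family for $\tau$} we mean the family of a counter, of any $\sigma$, that contains $\tau$. Fix a type $\tau$ and put $u_r:=e_0+re_\tau$ for $0<r<r_0:=1/(4K)$. For $v\in\Z^d$, the segments $\dig(v,v+Le_0+\lfloor Lr\rfloor e_\tau)$ lie in a coordinate plane. They are $\sigma$-segments for every $\sigma$ that has $\tau$ as a type. Let $L\to\infty$ along a subsequence for which these paths converge, together with their initial sets and their constants $c$ in all the families for $\tau$. We obtain a ray $\Gamma_{\tau,r}(v)$ issuing from $v$ and, in each family for $\tau$, an initial set $J(v,r)$. Conditions (i) and (ii) hold on the ray for the function $x_\tau-N_{J(v,r)}$. We put
\[
I_r:=J(0,r),\qquad I_0:=\emptyset .
\]
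These sets depend on $\tau$ and on the family.

\begin{Lem}
\label{lem:threshold}
Fix a type $\tau$, a family for $\tau$, and $0<r<s<r_0$. Then $J(v,r)\subset J(z,s)$ for all $v,z\in\Z^d$. Moreover, uniformly in $y\in\R^d$ as $T\to\infty$,
\begin{align}
N_{I_r}[y,u_r,T]&=rT+o(T),\label{eq:rate}\\
N_{I_s\setminus I_r}[y,e_0,T]&\le C(s-r)T+o(T).\label{eq:density}
\end{align}
The last estimate also holds for $r=0$.
\end{Lem}
\begin{proof}
By Lemma~\ref{lem:direction}, the $T$-th vertex of $\Gamma_{\tau,r}(v)$ is at distance $o(T)$ from the half-line $v+\R_{\geq0}u_r$. So (i) and \eqref{eq:lip} give
\begin{equation}
\label{eq:ray}
N_{J(v,r)}[v,u_r,T]=rT+o(T),
\end{equation}
uniformly in $v$ and $r$.

Fix $v$ and $z$. If $f_h(z)\le0<f_h(z+Tu_s)$, then $f_h(v+Tu_r)\geq-K(s-r)T-O(1)$. Hence $f_h(v+T'u_r)>0$ for some $T'=(1+2K(s-r))T+O(1)$ that does not depend on $h$. Also $f_h(v)\le0$, except for the finitely many sheets that separate $v$ and $z$. Therefore
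\[
N_{J(v,r)}[z,u_s,T]\le\big(r+2Kr(s-r)\big)T+o(T).
\]
The coefficient is less than $s$. By \eqref{eq:ray}, the set $J(z,s)$ is not contained in $J(v,r)$, so it contains it.

In particular $J(v,r')\subset I_r\subset J(v,r'')$ for $r'<r<r''$. We apply \eqref{eq:ray} to the two outer sets, replace $u_{r'}$ and $u_{r''}$ by $u_r$ using \eqref{eq:lip}, and let $r',r''\to r$. This gives \eqref{eq:rate} for lattice points, and then for all points. Finally, the left side of \eqref{eq:density} is at most $N_{I_s}[y,u_r,2T]-N_{I_r}[y,u_r,2T]$. We replace $u_r$ by $u_s$ in the first term using \eqref{eq:lip}, and apply \eqref{eq:rate}.
\end{proof}

Let $\I_r$ be the disjoint union of the sets $I_r$ over all types and all families for them. A sequence of points $y_0,\dots,y_T$ is \emph{$B$-straight} if
\[
|y_t-y_s-(t-s)e_0|\le\frac{|t-s|}{2K}+B\qquad\text{for all }s,t.
\]
Choose $T^*$ with $\omega(T^*)\le1/(4K)$. By Lemma~\ref{lem:direction}, if the direction of a segment is within $1/(4K)$ of $e_0$, then its vertices form a $2T^*$-straight sequence.

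\begin{Lem}
\label{lem:clear}
For every $B$ there are $r_1>0$ and $T$ such that each $B$-straight sequence $y_0,\dots,y_T$ contains a point with no sheet of $\I_{r_1}$ within $B$.
\end{Lem}
\begin{proof}
For every sheet, $f_h(y_t)-f_h(y_s)$ differs from $t-s$ by at most $|t-s|/2+KB$. So a sheet is within $B$ of at most $4B+2KB+1$ of the points. If it is within $B$ of one of them, then it is within $3T/2+(K+1)B$ of $y_0$. By \eqref{eq:density}, at most $Cr_1T+o(T)$ sheets of $\I_{r_1}$ have this property. It suffices to take $r_1$ small and then $T$ large.
\end{proof}

The conclusion persists if $r_1$ is decreased or $T$ is increased.

\section{Slopes}
\label{sec:slopes}

By \eqref{eq:lip} and a diagonal argument, there is a sequence of scales $\lambda\to\infty$ along which the functions $y\mapsto N_{I_r}(\lambda y)/\lambda$ converge locally uniformly to Lipschitz functions. We arrange this at once for all types, all families for them and all rational $r$. By Rademacher's theorem \cite[Section 3.1]{EG}, Lipschitz functions on $\R^d$ are differentiable almost everywhere. So we can fix a point $z$ at which all these limits are differentiable.

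For a type $\tau$ and a family for $\tau$, let $g(r)\in\R^d$ be the gradient at $z$ of the limit attached to $I_r$. Then
\begin{equation}
\label{eq:linear}
N_{I_r}(y)=N_{I_r}(\lambda z)+g(r)\cdot(y-\lambda z)+o(\delta)\lambda\qquad\text{for }|y-\lambda z|=O(\delta\lambda).
\end{equation}
In such estimates we first let $\lambda\to\infty$ and then $\delta\to0$.

Every counting function is nondecreasing in the directions $Ke_0\pm e_i$. So, if one initial set contains another, the difference of their gradients lies in the cone
\[
\C:=\{g\in\R^d\;:\;|g_i|\le Kg_0\ \text{ for }1\le i\le n\}.
\]
By \eqref{eq:density}, it follows that $|g(s)-g(r)|\le C|s-r|$. Hence $g$ extends continuously to $[0,r_0)$, with $g(0)=0$. From \eqref{eq:rate} we get
\begin{equation}
\label{eq:g}
g(r)\cdot u_r=r,\qquad\text{and so}\qquad \tfrac23r\le g(r)_0\le2r .
\end{equation}
If $r<s$, then $g(s)\ne g(r)$. Otherwise \eqref{eq:g} would give $g(r)\cdot e_\tau=1$, whereas $|g(r)\cdot e_\tau|\le2Kr<1$. Consequently, for each flat $w$, the function $r\mapsto g(r)\cdot w$ is continuous, strictly increasing, and at least $r/3$.

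Definition~\ref{def:rule} does not relate the families of different orthants. The planar segments that the orthants share force the following relation.

\begin{Lem}
\label{lem:independent}
For all small $r$, the vector $g(r)$ is the same for all families for $\tau$.
\end{Lem}
\begin{proof}
Take $r_1$ and $T$ from Lemma~\ref{lem:clear} with $B:=2T^*+2K$, where $r_1\le1/(8K)$ and $T$ is large. By continuity we may assume that $r\in(0,r_1)$ is rational. Let $e$ be $e_\tau$ or one of the vectors $e_j$, $j\geq1$, that are not parallel to it.

We define lattice points $v_0,v_1,\dots$, starting at bounded distance from $\lambda z$. From $v_a$ we follow the ray $\Gamma_{\tau,r}(v_a)$ for at least $T$ and at most $2T$ steps, and stop at a vertex with no sheet of $\I_{r_1}$ within $B$. We then add $e$ to get $v_{a+1}$. This last step crosses no sheet of $\I_{r_1}$, and no such sheet is within $K$ of $v_{a+1}$. As $T$ is large, $v_{a+1}-v_a$ is a positive multiple of a vector $(1,w')$ with $|w'|\le1/K$. So each sheet separates at most one pair $v_a,v_{a+1}$.

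Fix a family for $\tau$. By (ii), for $a\ge1$ the function $x_\tau-N_{J(v_a,r)}$ increases by $x_\tau(e)$ from $v_a$ to $v_{a+1}$. By Lemma~\ref{lem:threshold}, the sets $J(v_a,r)$ and $I_r$ differ only inside $I_{r+\eta}\setminus I_{r-\eta}$, for every small $\eta>0$. Hence \eqref{eq:density} shows that $x_\tau-N_{I_r}$ increases by $m\,x_\tau(e)+o(m)$ from $v_0$ to $v_m$.

Take $m:=\lfloor\delta\lambda\rfloor$, and let $\xi$ be a subsequential limit of the bounded vectors $(v_m-v_0)/m$. By \eqref{eq:linear},
\begin{equation}
\label{eq:xi}
x_\tau(\xi)-g(r)\cdot\xi=x_\tau(e).
\end{equation}
The vector $\xi$ does not depend on the family, and $\xi-e$ lies in the plane spanned by $e_0$ and $e_\tau$. For $e=e_\tau$, Equations \eqref{eq:g} and \eqref{eq:xi} show that $\xi$ is not parallel to $u_r$. Thus $u_r$ and the $n$ vectors $\xi$ form a basis of $\R^d$, and these equations determine $g(r)$.
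\end{proof}

We denote this common vector by $g_\tau(r)$.

\section{The obstruction}
\label{sec:obstruction}

We can now formulate the result that implies Theorem B.

\begin{Thm}
\label{thm:B}
If $n\ge3$, no CDS in $\Z^{n+1}$ follows an order rule and satisfies \eqref{eq:dini}.
\end{Thm}

\subsection{Counting rays}

Fix $\sigma$, with counters $\kappa_1,\dots,\kappa_n$, and write $\|\cdot\|$ for $\|\cdot\|_\sigma$. The \emph{level} of a point $y$ is $\ell(y):=y_0+\sum\sigma_iy_i$. Let $w=(1,w')$ satisfy $\sigma_iw_i\ge0$ for all $i$, with $|w'|$ small. For each $j$ choose a type $\tau_j$ contained in $\kappa_j$. There is a unique $\rho_j\in[0,3|w'|]$ such that
\[
g_{\tau_j}(\rho_j)\cdot w=\kappa_j(w).
\]
We regard $\gamma_j:=g_{\tau_j}(\rho_j)$ as a linear form. It depends continuously on $w$.

\begin{Prop}
\label{prop:flux}
If $|w'|$ is small enough, then the linear maps $(\ell,\kappa_1-\gamma_1,\dots,\kappa_n-\gamma_n)$ and $(\ell,\kappa_1,\dots,\kappa_n)$ have the same determinant.
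\end{Prop}
\begin{proof}
We first fix some constants. For all points $y,\wt y$ and every sheet,
\begin{equation}
\label{eq:level}
|f_h(\wt y)-f_h(y)|\le|\ell(\wt y)-\ell(y)|+2K\|\wt y-y\| .
\end{equation}
By \eqref{eq:density} there are $r_2>0$ and $C_1$ such that, for all $y$ and all $R\ge0$,
\begin{equation}
\label{eq:few}
\#\{h\in\I_{r_2}\;:\;h\text{ is within }2KR\text{ of }y\}\le\frac R{8K^2}+C_1 .
\end{equation}
Put $R_1:=2(nK+C_1)$ and $B:=2T^*+2KR_1+K$. Take $r_1\le r_2$ and $T$ from Lemma~\ref{lem:clear}, with $r_1$ also in the range of Lemma~\ref{lem:independent}. Call a point \emph{clear} if no sheet of $\I_{r_1}$ is within $B$ of it. We assume that $|w'|<\min\{r_1/3,1/(8K)\}$. By continuity we may also assume that $\sigma_iw_i>0$ for all $i$, so that all $\rho_j$ are positive.

Let $\eta>0$. Choose rationals $0<\rho_j^-<\rho_j<\rho_j^+<r_1$ with $\rho_j^+-\rho_j^-<\eta$. Let $I_j^-\subset I_j^+$ be the corresponding initial sets for the type $\tau_j$ in the family of $\kappa_j$. Call the sheets of the sets $I_j^+\setminus I_j^-$ \emph{marginal}, and put
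\[
\varphi:=\big(\kappa_1-N_{I_1^-},\dots,\kappa_n-N_{I_n^-}\big).
\]
For two points on the same level, \eqref{eq:level} and \eqref{eq:few} give
\begin{equation}
\label{eq:inverse}
\|\wt y-y\|\le2|\varphi(\wt y)-\varphi(y)|+2C_1 .
\end{equation}

\smallskip
\textbf{Step 1}. Let $p$ be a lattice point nearest to $\lambda z-\lambda^2w$, and consider the lattice points $q$ with $|q-\lambda z|=O(\delta\lambda)$. For large $\lambda$, each $\dig(p,q)$ is a $\sigma$-segment whose vertices form a $B$-straight sequence, and no coordinate of $q-p$ is zero. We claim that, if $\delta$ is small and $\lambda$ is large, its initial set $J_j$ for $\kappa_j$ satisfies
\begin{equation}
\label{eq:sandwich}
I_j^-\subset J_j\subset I_j^+ .
\end{equation}
Indeed, by Lemma~\ref{lem:direction} the segment has a vertex $q^-$ with $q-q^-=\delta\lambda w+o(\lambda)$. By (i), the number of sheets of $J_j$ that separate $q^-$ and $q$ is $\delta\lambda\,\kappa_j(w)+o(\lambda)$. By \eqref{eq:linear}, the corresponding number for $I_j^\pm$ is $\delta\lambda\,g_{\tau_j}(\rho_j^\pm)\cdot w+o(\delta)\lambda$. The claim follows, because $\kappa_j(w)$ lies strictly between the two numbers $g_{\tau_j}(\rho_j^\pm)\cdot w$.

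\smallskip
\textbf{Step 2}. Fix an integer $t=\ell(\lambda z)+O(1)$. Call a lattice point $q$ of level $t$ \emph{good} if no marginal sheet is within $KT$ of it. Let $q$ be good, and consider a segment as in Step 1 that passes through $q$. By \eqref{eq:sandwich}, the function $N_{J_j}-N_{I_j^-}$ is constant on its vertices with level in $[t-T,t+T]$. So there is $k\in\Z^n$ such that $|\varphi-k|\le nK$ at all these vertices, and $\varphi=k$ at those with no sheet of $\I_{r_1}$ within $K$. One of the last $T+1$ vertices of $\dig(p,q)$ is clear. Hence $k$ depends only on $q$, and we denote it by $k(q)$.

Let $y$ be a clear lattice point with $\varphi(y)=k(q)$ and level in $[t,t+T]$. Suppose that the segment has a vertex $\wt y$ on the level of $y$. By \eqref{eq:inverse} we have $\|\wt y-y\|\le R_1$. By \eqref{eq:level} and the choice of $B$, no sheet of $\I_{r_1}$ separates $y$ and $\wt y$, and none is within $K$ of $\wt y$. Thus $\varphi(\wt y)=k(q)=\varphi(y)$, so all counters agree at $y$ and $\wt y$. We conclude that $\wt y=y$.

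It follows that $k(\cdot)$ is injective on good points. Indeed, suppose that $k(q)=k(\wt q)$. Using (S4), prolong $\dig(p,q)$ and $\dig(p,\wt q)$ by $T$ steps. By monotonicity, each of these steps raises the level by one. The first segment has a clear vertex $y$ with level in $[t,t+T]$, and we have just seen that the second passes through $y$. So $q$ and $\wt q$ lie on $\dig(p,y)$ and have the same level. Hence $q=\wt q$.

\smallskip
\textbf{Step 3}. We show that for each $k\in\Z^n$ there is a clear lattice point $y(k)$ with $\varphi(y(k))=k$ and level in $[t,t+T]$. Define $\wt N_j$ like $N_{I_j^-}$, but with $\min\{1,\max\{0,f_h(y)\}\}$ in place of $\mathbf 1_{f_h(y)>0}$. This function is continuous. It differs from $N_{I_j^-}$ by at most $K$ and agrees with it at clear points.

Use $\kappa=(\kappa_1,\dots,\kappa_n)$ as coordinates on the real hyperplane of level $t+s$, for $s=0,\dots,T$. By \eqref{eq:level} and \eqref{eq:few}, the map $\kappa\mapsto k+(\wt N_1,\dots,\wt N_n)$ sends a large ball into itself. By Brouwer's theorem it has a fixed point $y_s$. For $R:=\|y_s-y_{s'}\|$, the same inequalities give
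\[
R\le\frac{R+|s-s'|+1}{8K^2}+C_1,\qquad\text{so}\qquad R\le\frac{|s-s'|+1}{4K^2}+2C_1 .
\]
Since $|y_s-y_{s'}-(s-s')e_0|\le2KR$, the sequence $y_0,\dots,y_T$ is $B$-straight. Let $y(k)$ be a clear term. The functions $\wt N_j$ are integral there, hence so are the counters. They form a basis of the dual of $\Z^n$, and the level is an integer. So $y(k)$ is a lattice point, and $\varphi(y(k))=k$.

If $y(k)$ lies in the region of Step 1, let $q(k)$ be the vertex of level $t$ of $\dig(p,y(k))$. If $q(k)$ is good, then $k(q(k))=k$. In any case $\varphi(q(k))-k$ is bounded, by \eqref{eq:lip}. So a good point has at most one preimage under $q(\cdot)$, and any point has at most $C_2$ preimages, where $C_2$ does not depend on $\eta$.

\smallskip
\textbf{Step 4}. Put $Q:=[-\delta\lambda,\delta\lambda]^n$. Let $U$ be the set of lattice points $q$ of level $t$ with $\kappa(q)-\kappa(\lambda z)\in Q$. By \eqref{eq:density}, among many consecutive lattice points on a line parallel to $e_0$, a proportion of at most $C_3\eta$ have a marginal sheet within $KT$. Here $C_3$ does not depend on $\eta$. By averaging, we can choose $t$ so that at most a proportion $C_3\eta$ of $U$ is not good.

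Let $A$ be the matrix, in the coordinates $\kappa$, of the forms $\kappa_j-g_{\tau_j}(\rho_j^-)$ restricted to $\ell=0$. It is close to the identity. By \eqref{eq:linear}, for the points $y$ of level $t$ in the region of Step 1,
\[
\varphi(y)=\varphi(\lambda z)+A\big(\kappa(y)-\kappa(\lambda z)\big)+o(\delta)\lambda .
\]
So $k(\cdot)$ maps the good points of $U$ injectively to lattice points of $\varphi(\lambda z)+(1+o(1))AQ$. Counting them gives $\det A\ge1-C_3\eta$.

Conversely, fix $0<a<1$ and let $k$ be a lattice point of $\varphi(\lambda z)+aAQ$. There is a point $y$ of level $t$ with $\kappa(y)-\kappa(\lambda z)\in aQ$ and $\varphi(y)=k+o(\delta)\lambda$. By \eqref{eq:inverse}, the point $y_0$ of Step 3 is at distance $o(\delta)\lambda$ from $y$. Hence $q(k)$ is defined and lies in $U$. Counting these $k$ and letting $a\to1$ gives $\det A\le1+C_2C_3\eta$. We finish by letting $\eta\to0$.
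\end{proof}

\subsection{Proof of the second theorem}

For small $r>0$ and types $\tau,\tau'$, put
\[
m_r(\tau,\tau'):=g_\tau(r)\cdot(e_{\tau'}-e_0).
\]

\begin{Cor}
\label{cor:minors}
Let $\tau^1,\dots,\tau^k$ be distinct types of $\sigma$, no two of which are contained in the same counter of $\sigma$. Then, for all small $r$, the matrix $M:=(m_r(\tau^a,\tau^b))_{a,b}$ satisfies $\det(\mathrm{Id}-M)=1$.
\end{Cor}
\begin{proof}
Write $g_a:=g_{\tau^a}(r)$. As the $g_a$ are small, the equations $w_a=g_a\cdot w$ have a unique solution of the form $w=e_0+\sum_aw_ae_{\tau^a}$, and $w_a=O(r)$. So $w$ is flat, which implies that $w_a>0$.

We apply Proposition~\ref{prop:flux} to $w$. If $\kappa_j$ contains $\tau^a$, we choose $\tau_j:=\tau^a$. Then $\kappa_j(w)=w_a$, so $\gamma_j=g_a$. For the other counters $\kappa_j(w)=0$, so $\gamma_j=0$. Hence the first map of the proposition is the composition of the second with
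\[
y\longmapsto y-\sum_a(g_a\cdot y)(e_{\tau^a}-e_0).
\]
This map has determinant $\det(\mathrm{Id}-M)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Corollary~\ref{cor:minors} with $k=1$ gives $m_r(\tau,\tau)=0$ for every type and all small $r$. Fix a small $r>0$ and write $m:=m_r$. Let $\tau$ and $\tau'$ be types on different axes.

Suppose first that some counter contains both. Its family is a family for $\tau$ and for $\tau'$. Since its initial sets are nested, $g_\tau(r)-g_{\tau'}(s)$ lies in $\C\cup(-\C)$ for all small $s$. By \eqref{eq:g} we can choose $s\le3r$ so that the $0$-th coordinate of this vector vanishes, and then the vector is zero. Therefore $m(\tau,\tau')=m_s(\tau',\tau')=0$. By symmetry,
\begin{equation}
\label{eq:shared}
m(\tau,\tau')=m(\tau',\tau)=0 .
\end{equation}
If no counter contains both, we apply Corollary~\ref{cor:minors} with $k=2$. In either case
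\begin{equation}
\label{eq:pair}
m(\tau,\tau')\,m(\tau',\tau)=0 .
\end{equation}
On the other hand, by \eqref{eq:g},
\begin{equation}
\label{eq:bend}
m(\tau,\tau')+m(\tau,-\tau')=-2g_\tau(r)_0\neq0 .
\end{equation}

For types on different axes, draw an arrow $\tau\to\tau'$ if $m(\tau,\tau')\ne0$. Consider the four types on two given axes. They form four pairs of types on different axes, and by \eqref{eq:pair} each pair carries at most one arrow. By \eqref{eq:bend}, an arrow leaves each of the four types. So each pair carries exactly one arrow, and exactly one arrow leaves each type. This has two consequences. By \eqref{eq:shared}, no counter contains two types. Also, changing the sign of one type of a pair reverses the arrow.

Since $n\ge3$, we can choose types $\tau^1,\tau^2,\tau^3$ on three different axes. If their arrows do not form a cycle, we may assume that they are $\tau^1\to\tau^2$, $\tau^2\to\tau^3$ and $\tau^1\to\tau^3$. Then $\tau^1\to\tau^3\to-\tau^2\to\tau^1$ is a cycle. So, after renaming, we may assume that $\tau^1\to\tau^2\to\tau^3\to\tau^1$. Corollary~\ref{cor:minors} with $k=3$ now gives
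\[
1-m(\tau^1,\tau^2)\,m(\tau^2,\tau^3)\,m(\tau^3,\tau^1)=1 .
\]
This is impossible, because the three factors are nonzero.
\end{proof}

\begin{Rem}
For $d=3$ there are only two transversal axes, and conditions \eqref{eq:pair} and \eqref{eq:bend} are compatible. In that case the proof only shows that, under \eqref{eq:dini}, no counter can contain two types.
\end{Rem}

\end{document}
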